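\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbbm 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\ii}{\mathtt i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bgamma}{\boldsymbol\gamma}
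\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bomega}{\boldsymbol\omega}
\newcommand{\myendproof}{\hfill$\square$}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{As}[Th]{Assumption}

\title{The exact range of the chi-squared tail approximation\\in growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the upper tail of $\|\bS\|^2$, where $\bS$ is a normalized sum of $n$ i.i.d. isotropic random vectors in $\R^d$ satisfying Cram\'er's condition. For all $d \geq 5$ and $y \geq 0$, we show that the chi-squared approximation of $\p(\|\bS\|^2 > d + y)$ has relative error $\mathcal O\big((d + y^2 + y^3/d)/n\big)$ as long as this quantity is small. The hidden constant does not depend on the dimension, and one sub-Gaussian distribution attains the bound. It follows that, in growing dimension, the approximation is valid for all such distributions up to the level $d + y$ if and only if $d = o(n)$ and $y = o\big(\sqrt n \wedge (nd)^{1/3}\big)$. The proof rests on a truncated Gaussian linearization of the squared norm.
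\end{abstract}

\section{Introduction}
\label{sec:introduction}

The chi-squared law is the standard calibration for score tests, covariance tests, and confidence ellipsoids. Let $\bX, \bX_1, \dots, \bX_n$ be i.i.d. centered random vectors in $\R^d$ with identity covariance, and let
\[
    \bS = \frac1{\sqrt n} \sum_{i=1}^n \bX_i.
\]
The procedures just mentioned replace the distribution of $\|\bS\|^2$ by that of $\|\bZ\|^2$, where $\bZ \sim \mathcal N(0, I_d)$. The absolute error of this replacement has a long history. For fixed $d$ and finite fourth moments, \citet{esseen45} bounded it by $\mathcal O(n^{-d/(d+1)})$. \citet{bg97} reached the optimal order $\mathcal O(1/n)$ for $d \geq 9$, and \citet{gz14} did so for $d \geq 5$. In growing dimension, \citet{fk24} give bounds that vanish when $d = o(n)$ and show that this condition is necessary. Recent work on absolute errors over balls includes \citep{nssu26} and \citep{cd26}.

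An absolute bound says nothing about tail probabilities smaller than the bound itself. For those, one has to control the ratio
\[
    \mathcal R(x) = \frac{\p(\|\bS\|^2 > x)}{\p(\|\bZ\|^2 > x)}.
\]
This subject goes back to \citet{cramer38} for $d = 1$ and to \citet{vonbahr67} for fixed $d$. The sharpest result in fixed dimension is due to \citet*{fls23}. A special case of their main theorem states that, if $d \geq 5$ and $\E e^{t_0 \|\bX\|} \leq c_0$ for some $t_0 > 0$, then
\begin{equation}
    \label{eq:fls}
    |\mathcal R(x) - 1| \leq \frac{C (1 + x^3)}n
    \quad \text{for all $0 \leq x \leq c\, n^{1/3}$},
\end{equation}
where the positive constants $c$ and $C$ depend on $d$, $t_0$, and $c_0$. The dependence on $d$ is not specified. Moreover, $\|\bZ\|^2$ concentrates around $d$, so the range in \eqref{eq:fls} does not even reach the bulk of the distribution once $d \gg n^{1/3}$.

A bound with explicit dependence on $d$ was derived by \citet[Section 4]{fk23} from estimates of Wasserstein distances. Under additional restrictions on $d$ and $x$, it has the form
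\begin{equation}
    \label{eq:fk}
    |\mathcal R(x) - 1| \leq C (1 + \sqrt x) \big(d \log d + |\log \epsilon| + x \big)\, \epsilon,
    \quad \text{where} \quad
    \epsilon = \frac{d^{1/4}\, \big\| \|\bX\| \big\|_{\psi_1}^2}{\sqrt n}.
\end{equation}
The Orlicz norm of $\|\bX\|$ is at least of order $\sqrt d$. Hence, for $x \asymp d$, the right-hand side is small only if $n \gg d^{11/2}$. High-dimensional relative errors have lately been studied for rectangles \citep{rectangles26}. For Euclidean balls, to our knowledge, it has remained open how far into the tail the chi-squared approximation is valid when $d$ grows with $n$.

\bigskip

\noindent\textbf{Contribution.}\quad We answer this question. Under Cram\'er's condition on the one-dimensional marginals of $\bX$, we prove that, for all $d \geq 5$ and $y \geq 0$,
\[
    |\mathcal R(d + y) - 1| \lesssim \frac{d + y^2 + y^3 / d}n
\]
whenever the right-hand side is small (Corollary \ref{co:main}). The constant is free of $d$. We also identify the leading part of the error (Theorem \ref{th:main}) and give a matching lower bound (Proposition \ref{prop:lower}). This yields a necessary and sufficient condition for $\mathcal R$ to tend to $1$ (Corollary \ref{co:zone}). For comparison with \eqref{eq:fk}, we need only $n \gg d$ in the bulk and $n \gg d^2$ at $x = 2d$, and both requirements are sharp.

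Our starting point is the method that \citet*{pns23} used to prove concentration of the Frobenius error of a sample covariance matrix (see also \citealp{spokoiny23}). They write the exponential of a squared norm as a Gaussian average of exponentials of linear forms and truncate the auxiliary Gaussian variable. They then expand the cumulant generating function, with a random sign ensuring that the cubic term enters only through its square. This gives upper bounds on tails. To get asymptotic equalities, we linearize with a complex scale, chosen so that the limiting characteristic function factors out and the truncation is harmless also at large frequencies. We also average the cubic term over all directions, which gains a factor of $d$.

Two other ingredients are borrowed. A mixture of exponential tilts, combined with cancellation by symmetry, was used by \citet{fls23} in fixed dimension. At high frequencies, we follow the symmetrization of \citet{gotze79} and the multiplicative inequality of \citet{bg97, bg99}. We prove the version we need in full, since its constants must not depend on $d$.

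\bigskip

\noindent\textbf{Motivation.}\quad
Suppose that many tests with $d$ degrees of freedom are run at once, so that each is performed at a small level $e^{-L}$, $L \geq 1$. The chi-squared critical value is $d + y$ with $y \asymp \sqrt{dL} + L$. Our bound then says that the true size of each test is
\[
    e^{-L} \left( 1 + \mathcal O\left( \frac{dL + L^3 / d}n \right) \right).
\]
Hence, the nominal level can be trusted as long as
\[
    L = o\left( \frac nd \wedge (nd)^{1/3} \right).
\]
This range is not monotone in the dimension. It equals the classical $o(n^{1/3})$ for bounded $d$, \emph{widens} to $o(\sqrt n)$ at $d \asymp \sqrt n$, and disappears at $d \asymp n$.

\bigskip

\noindent\textbf{Notation.}\quad
Vectors are printed in bold. For $\bzeta \in \C^d$, $\|\bzeta\|$ is the Hermitian norm, whereas $\bzeta^\top \bzeta$ involves no conjugation. For a matrix, $\|\cdot\|$ is the operator norm. The imaginary unit is $\ii$, and complex powers are principal. Throughout, $\btheta$ is uniform on the unit sphere of $\R^d$, $\bgamma \sim \mathcal N(0, I_d)$, and both are independent of each other and of the sample. We write $a \wedge b = \min\{a, b\}$. The positive constants $c$, $C$, and those hidden in $\lesssim$ and $\asymp$ depend only on the parameter $K$ of Assumption \ref{as:cramer} and may change from line to line.

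\bigskip

\noindent\textbf{Paper structure.}\quad
Section \ref{sec:main_results} states and discusses the results. Section \ref{sec:proofs} contains their proofs. The auxiliary lemmas are proved in the appendices.

\section{Main results}
\label{sec:main_results}

We impose a single condition on the distribution of the summands.

\begin{As}
    \label{as:cramer}
    It holds that $\E \bX = 0$ and $\E \bX \bX^\top = I_d$, and there is $K \geq 1$ such that
    \[
        \E \exp\big\{ |\bu^\top \bX| / K \big\} \leq 2
        \quad \text{for all unit vectors $\bu \in \R^d$}.
    \]
\end{As}

The coordinates of $\bX$ may be dependent, and its law may be supported on a lattice. The assumption holds for isotropic sub-Gaussian vectors and, with an absolute constant $K$, for isotropic log-concave vectors. It also holds with an absolute $K$ for $\bX = (\bxi \bxi^\top - I_p)/\sqrt 2$, $\bxi \sim \mathcal N(0, I_p)$, viewed as an element of the space of symmetric matrices. In that case, $\|\bS\|^2$ is $n/2$ times the squared Frobenius distance between the sample covariance and $I_p$.

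For a threshold $x \geq 0$, put
\begin{equation}
    \label{eq:parameters}
    y = \max\{x - d, 0\},
    \qquad
    \Delta = \frac{d + y^2 + y^3/d}n,
    \qquad
    \delta = \Delta \, \frac{\sqrt{d + y}}{\sqrt d + y}.
\end{equation}
We always have $\delta \leq \Delta$, and $\delta = o(\Delta)$ when $y / \sqrt d \to \infty$. The leading correction to the chi-squared tail is the spherical average
\[
    \Lambda(y) = e^{-y/2}\, \E \exp\big\{ \sqrt y \, \btheta^\top \bS \big\}.
\]

\begin{Th}
    \label{th:main}
    There is an absolute constant $d_0$ with the following property. Under Assumption \ref{as:cramer}, if $d \geq d_0$ and $\Delta \leq c$, then
    \[
        \left| \frac{\mathcal R(x)}{\Lambda(y)} - 1 \right| \leq C \delta
        \quad \text{and} \quad
        |\Lambda(y) - 1| \leq C \, \frac{y^2 + y^3/d}n,
    \]
    where $c$ and $C$ depend only on $K$.
\end{Th}

Dimensions below $d_0$ are covered by \eqref{eq:fls}, and we arrive at the bound announced in the introduction.

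\begin{Co}
    \label{co:main}
    Under Assumption \ref{as:cramer}, if $d \geq 5$ and $\Delta \leq c$, then
    \[
        |\mathcal R(x) - 1| \leq C \, \frac{d + y^2 + y^3/d}n,
    \]
    where $c$ and $C$ depend only on $K$.
\end{Co}

For $y \lesssim \sqrt d$, this is a bound of order $d/n$ on the absolute error, which is the setting of \citep{gz14, fk24, nssu26}. Our concern is the tail $y \gg \sqrt d$. There the term $y^2/n$ comes from the fourth cumulants and dominates for $y \leq d$. The term $y^3/(dn)$ comes from the third cumulants and dominates for $y \geq d$. Neither term can be reduced, even for sub-Gaussian vectors.

\begin{Prop}
    \label{prop:lower}
    Let $\bX = (\eps, \sqrt{1 + \eps}\, \bZ')$, where $\eps$ is a Rademacher variable and $\bZ' \sim \mathcal N(0, I_{d-1})$ is independent of $\eps$. Then Assumption \ref{as:cramer} holds with $K = 4$. There are absolute constants $A, c > 0$ such that
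    \[
        \mathcal R(d + y) - 1 \geq c\, \Delta
        \quad \text{whenever $d \geq d_0$, $y \geq A \sqrt d$, and $\Delta \leq c$}.
    \]
\end{Prop}

Together, the two bounds determine the range of validity of the approximation.

\begin{Co}
    \label{co:zone}
    Fix $K \geq 4$, let $d = d_n \to \infty$, and let $y_n \geq 0$. The convergence
    \[
        \sup_{0 \leq x \leq d + y_n} |\mathcal R(x) - 1| \to 0, \quad n \to \infty,
    \]
    holds uniformly over the distributions satisfying Assumption \ref{as:cramer} if and only if
    \[
        d = o(n) \quad \text{and} \quad y_n = o\big( \sqrt n \wedge (nd)^{1/3} \big).
    \]
\end{Co}

The sharpness refers to the whole class described by Assumption \ref{as:cramer}, and particular distributions may have a wider range. We do not treat lower tails or non-isotropic vectors.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:main}}

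We take $d_0 \geq 160$ and use the abbreviations
\[
    \sigma = \sqrt{d + y}, \qquad \kappa = \sqrt d + y, \qquad M = n / d.
\]
It follows from \eqref{eq:parameters} that $\sigma \leq \kappa \leq \sigma^2$ and
\begin{equation}
    \label{eq:relations}
    \Delta \asymp \frac{\kappa^2 \sigma^2}{dn},
    \qquad
    \delta = \frac{\Delta \sigma}{\kappa} \asymp \frac{\kappa \sigma^3}{dn} \geq \frac dn \cdot \frac\kappa\sigma \geq \frac dn.
\end{equation}
The condition $\Delta \leq c$ implies that $M \geq 1/c$, $\sigma^2 \leq 2n$, and $y \leq (nd)^{1/3} \leq d M^{1/3}$. In particular, we may assume that $M$ exceeds any given constant depending on $K$. The first lemma, proved in Appendix \ref{sec:lem_cgf}, collects the consequences of Assumption \ref{as:cramer}.

\begin{Lem}
    \label{lem:cgf}
    There is $c_1 = c_1(K) > 0$ such that the following holds with $r = c_1 \sqrt n$.
    \begin{enumerate}
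        \item[(i)] On a neighborhood of $\{\bzeta \in \C^d : \|\bzeta\| \leq r\}$, we have $\E e^{\bzeta^\top \bS} = \exp\{\bzeta^\top \bzeta / 2 + R(\bzeta)\}$ with an analytic function $R$. Its odd and even parts satisfy
        \[
            |R_{\rm o}(\bzeta)| \lesssim \frac{\|\bzeta\|^3}{\sqrt n},
            \qquad
            \|\nabla R_{\rm o}(\bzeta)\| \lesssim \frac{\|\bzeta\|^2}{\sqrt n},
            \qquad
            |R_{\rm e}(\bzeta)| \lesssim \frac{\|\bzeta\|^4}n.
        \]
        \item[(ii)] For $\ba \in \R^d$ with $\|\ba\| \leq r$, let $\p_\ba$ be the probability measure with density $e^{\ba^\top \bS} / \E e^{\ba^\top \bS}$. Under $\p_\ba$, the vectors $\bX_i$ are i.i.d., and their covariance lies between $I_d/2$ and $2I_d$. Moreover, $\|\E_\ba \bS\| \leq 2 \|\ba\|$ and $\E_\ba (\bv^\top \bX_1)^4 \lesssim \|\bv\|^4$ for all $\bv \in \R^d$.
        \item[(iii)] For all $v \geq 0$, it holds that $\p(\|\bS\| > v) \leq 21^d \exp\{-v (v \wedge r) / 3\}$.
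    \end{enumerate}
\end{Lem}

We will truncate the auxiliary Gaussian vector at the radius $\rho$ and distinguish frequencies by means of $T_0$ and $T$, where
\[
    \rho^2 = \eta \sqrt{dn} = \eta d \sqrt M,
    \qquad
    T_0 = M^{1/20} / \sqrt d,
    \qquad
    T = n / \sqrt d.
\]
The constant $\eta = \eta(K) \in (0, 1)$ is fixed in Lemma \ref{lem:average}, before $c$ is chosen. Since $\kappa \leq 2 d M^{1/3}$ and $\rho^2 = \eta n / \sqrt M$, for small $c$ we have
\begin{equation}
    \label{eq:radii}
    2 \sqrt y \leq 2 \sqrt\kappa \leq \rho \leq r / 18.
\end{equation}
The rest of the argument is divided into six steps.

\medskip

\noindent\textbf{Step 1: change of measure.}\quad
For $v \geq 0$, let
\begin{equation}
    \label{eq:b}
    b(v) = \E \exp\big\{ \sqrt{2yv}\, \theta_1 \big\} = \sum_{j=0}^\infty \frac{(yv/2)^j}{j! \, (d/2)_j},
\end{equation}
where $(a)_j = a (a + 1) \cdots (a + j - 1)$. By rotation invariance, $b(\|\bs\|^2/2) = \E_{\btheta} e^{\sqrt y \btheta^\top \bs}$ for all $\bs \in \R^d$. Therefore,
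\[
    \mu(\rmd v) = \frac{b(v)\, \p(\|\bS\|^2/2 \in \rmd v)}{e^{y/2} \Lambda(y)}
    \quad \text{and} \quad
    \mu_0(\rmd v) = \frac{b(v)\, \p(\|\bZ\|^2/2 \in \rmd v)}{e^{y/2}}
\]
are probability measures. Here $\Lambda(y) = \E e^{R(\sqrt y \btheta)}$. The measure $\mu$ is a mixture, over $\ba$ on the sphere of radius $\sqrt y$, of the laws of $\|\bS\|^2/2$ under $\p_\ba$. The measure $\mu_0$ is the law of $\|\bZ + \sqrt y \btheta\|^2/2$. With $v_0 = x/2$, we have the identity
\begin{equation}
    \label{eq:ratio}
    \frac{\mathcal R(x)}{\Lambda(y)} = \frac{\int h \, \rmd\mu}{\int h \, \rmd\mu_0},
    \quad \text{where} \quad
    h(v) = \frac{b(v_0)}{b(v)} \1(v > v_0).
\end{equation}
Let $f$ and $f_0$ be the characteristic functions of $\mu$ and $\mu_0$. A Gaussian integration gives
\[
    f_0(t) = (1 - \ii t)^{-d/2} \exp\left\{ \frac{\ii t y}{2(1 - \ii t)} \right\},
    \qquad
    |f_0(t)| = (1 + t^2)^{-d/4} \exp\left\{ -\frac{y t^2}{2(1 + t^2)} \right\}.
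\]
We set $g(t) = (1 + t^2)^{d/8} |f_0(t)|$. The following elementary facts are checked in Appendix \ref{sec:lem_gaussian}.

\begin{Lem}
    \label{lem:gaussian}
    If $d_0$ is large enough, then $\int_\R (\sigma |t|)^j g(t)\, \rmd t \lesssim 1/\sigma$ for $j = 0, 1, 2$. The density of $\mu_0$ is at most $C/\sigma$ everywhere and at least $c/\sigma$ on $[\sigma^2/2, \sigma^2/2 + \sigma]$.
\end{Lem}

\medskip

\noindent\textbf{Step 2: linearization.}\quad
For $t \in \R$, put
\[
    p_t = \frac{\sqrt y}{1 - \ii t},
    \qquad
    q_t = \left( \frac{\ii t}{1 - \ii t} \right)^{1/2},
    \qquad
    \bzeta = p_t \btheta + q_t \bgamma.
\]
For every $\bs \in \R^d$ and every value of $\btheta$, it holds that
\begin{equation}
    \label{eq:linearization}
    \exp\big\{ \sqrt y\, \btheta^\top \bs + \ii t \|\bs\|^2/2 \big\}
    = e^{y/2} f_0(t) \; \E_{\bgamma} \exp\big\{ \bzeta^\top \bs - \bzeta^\top \bzeta / 2 \big\}.
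\end{equation}
Indeed, let $\bb = p_t \btheta$. The number $1 + q_t^2 = (1 - \ii t)^{-1}$ has a positive real part, so the expectation converges absolutely. It equals
\[
    e^{\bb^\top \bs - \bb^\top \bb/2} \, \E_{\bgamma} e^{q_t \bgamma^\top (\bs - \bb) - q_t^2 \|\bgamma\|^2/2}
    = (1 - \ii t)^{d/2} \, e^{\bb^\top \bs - \bb^\top \bb/2 + \ii t (\bs - \bb)^\top (\bs - \bb)/2},
\]
and expanding the last exponent gives \eqref{eq:linearization}.

The exponent on the right of \eqref{eq:linearization} is linear in $\bs$. A formal integration over $\bs = \bS$ would turn the integrand into $e^{R(\bzeta)}$, but the moment generating function of $\bS$ may be infinite for large $\bgamma$. We therefore restrict $\bgamma$ to a ball, as in \citep{pns23}. Appendix \ref{sec:lem_truncation} shows that this costs almost nothing.

\begin{Lem}
    \label{lem:truncation}
    For $|t| \leq T_0$ and every fixed value of $\btheta$, it holds that
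    \[
        \left| \E_{\bS} e^{\sqrt y \btheta^\top \bS + \ii t \|\bS\|^2/2} - e^{y/2} f_0(t)\, \E_{\bgamma} \big[ e^{R(\bzeta)} \1(\|\bgamma\| \leq \rho) \big] \right| \lesssim e^{-n^{1/3}}.
    \]
    In addition, $\p(\|\bgamma\| > \rho) \lesssim e^{-n^{1/3}}$.
\end{Lem}

\medskip

\noindent\textbf{Step 3: averaging over directions.}\quad
For complex $p$ and $q$ with $|p| \leq \rho$ and $|q| \leq 1$, define
\[
    G(p, q) = \E \left[ \big( e^{R(p \btheta + q \bgamma)} - 1 \big) \1(\|\bgamma\| \leq \rho) \right].
\]
By \eqref{eq:radii}, this function is well defined and analytic. It is even in $q$. Write
\[
    \cE(a) = \frac{a^4}n + \frac{a^6}{dn}, \quad a \geq 0.
\]

\begin{Lem}
    \label{lem:average}
    If $\eta = \eta(K)$ is small enough, then, for $|p| \leq \rho$, $|q| \leq 1$, and $N = |p| + |q| \sqrt d$,
    \[
        |G(p, q)| \lesssim \cE(N)\, e^{C \cE(N)}.
    \]
    Moreover, $|\Lambda(y) - 1| \leq e^{C \cE(\sqrt y)} - 1$.
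\end{Lem}

The proof is given in Appendix \ref{sec:lem_average}. Since $\cE(\sqrt y) = (y^2 + y^3/d)/n \leq \Delta$, the lemma yields the second claim of the theorem, and we may assume that $\Lambda(y) \geq 1/2$. Note that $G(\sqrt y, 0) = (\Lambda(y) - 1)\, \p(\|\bgamma\| \leq \rho)$. Averaging Lemma \ref{lem:truncation} over $\btheta$ and dividing by $e^{y/2} \Lambda(y)$, we obtain
\begin{equation}
    \label{eq:f_G}
    |f(t) - f_0(t)| \lesssim |f_0(t)| \, \big| G(p_t, q_t) - G(\sqrt y, 0) \big| + e^{-n^{1/3}},
    \quad |t| \leq T_0.
\end{equation}
We bound the increment of $G$ in two ranges, using that $|q_t|^2 = |t| / \sqrt{1 + t^2}$ and $|p_t - \sqrt y| = \sqrt y \, |q_t|^2$.

First, let $|t| \leq \kappa / \sigma^2$. Consider the polydisc
\[
    |p - \sqrt y| \leq \sqrt\kappa, \qquad |q|^2 \leq \kappa / \sigma^2,
\]
which contains $(p_t, q_t)$. On this set, $N \leq 3 \sqrt\kappa$, and hence $|G| \lesssim \Delta$. We apply the Schwarz lemma in the variable $q^2$ and then in the variable $p$. This gives
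\[
    \big| G(p_t, q_t) - G(\sqrt y, 0) \big|
    \lesssim \Delta \left( \frac{|q_t|^2 \sigma^2}{\kappa} + \frac{|p_t - \sqrt y|}{\sqrt\kappa} \right)
    \lesssim \frac{\Delta \sigma^2 |t|}{\kappa}
    = \delta \sigma |t|.
\]

Second, let $|t| > \kappa / \sigma^2$, so that $\Delta \leq \delta \sigma |t|$. At the point $(p_t, q_t)$, we have $\cE(N) \lesssim \Delta + |q_t|^4 d^2 / n$, where $|q_t|^4 \leq \log(1 + t^2) \leq t^2$. As $d/n$ is small, Lemma \ref{lem:average} and \eqref{eq:relations} imply that
\[
    |G(p_t, q_t)| + |G(\sqrt y, 0)|
    \lesssim \left( \Delta + \frac{t^2 d^2}n \right) (1 + t^2)^{d/8}
    \lesssim \delta \big( \sigma |t| + \sigma^2 t^2 \big) (1 + t^2)^{d/8}.
\]
Substituting the two bounds into \eqref{eq:f_G}, we conclude that
\begin{equation}
    \label{eq:low}
    |f(t) - f_0(t)| \lesssim \delta \big( \sigma |t| + \sigma^2 t^2 \big) g(t) + e^{-n^{1/3}},
    \quad |t| \leq T_0.
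\end{equation}

\medskip

\noindent\textbf{Step 4: high frequencies.}\quad
The next lemma replaces any smoothness condition on the law of $\bX$. It is proved in Appendix \ref{sec:lem_high}.

\begin{Lem}
    \label{lem:high}
    For every $\ba \in \R^d$ with $\|\ba\| \leq r$, it holds that
    \[
        \int_{T_0}^T \left| \E_\ba e^{\ii t \|\bS\|^2/2} \right| \frac{\rmd t}t \lesssim \frac dn.
    \]
\end{Lem}

The same bound holds for $f$, which is a mixture of these characteristic functions. Bernoulli's inequality gives $|f_0(t)| \leq (1 + d t^2/40)^{-10}$, and $(T_0 \sqrt d)^{-20} = d/n$. Hence,
\begin{equation}
    \label{eq:high}
    \int_{T_0 \leq |t| \leq T} |f(t) - f_0(t)| \frac{\rmd t}{|t|} \lesssim \frac dn.
\end{equation}

\medskip

\noindent\textbf{Step 5: smoothing.}\quad
We claim that, for every interval $I$ of length $\ell \in (0, \infty]$,
\begin{equation}
    \label{eq:interval}
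    |\mu(I) - \mu_0(I)| \lesssim \delta \left( 1 \wedge \frac\ell\sigma \right) + \frac dn.
\end{equation}
It suffices to consider bounded intervals. We use Selberg's functions (see \citealp{vaaler85}). These are continuous integrable functions $m_- \leq \1_I \leq m_+$ such that $\int |m_\pm - \1_I| = 2\pi/T$ and $\widehat m_\pm(t) = \int m_\pm(v) e^{-\ii t v} \rmd v$ vanishes for $|t| \geq T$. Comparison with the Fourier transform of $\1_I$ shows that $|\widehat m_\pm(t)| \lesssim (\ell + 1/T) \wedge |t|^{-1}$ for $|t| \leq T$. By Fourier inversion and the upper bound on the density of $\mu_0$,
\[
    |\mu(I) - \mu_0(I)| \lesssim \frac1{\sigma T} + \int_{-T}^T \left( \Big( \ell + \frac1T \Big) \wedge \frac1{|t|} \right) |f(t) - f_0(t)| \, \rmd t.
\]
Here $1/(\sigma T) \leq 1/n$. By Lemma \ref{lem:cgf}(ii), the means of $\mu$ and $\mu_0$ are at most $2\sigma^2$. Thus $|f(t) - f_0(t)| \leq 4 \sigma^2 |t|$, and the range $|t| \leq n^{-2}$ contributes $\mathcal O(1/n)$. On the range $n^{-2} \leq |t| \leq T_0$, the inequality \eqref{eq:low} and Lemma \ref{lem:gaussian} bound the integral by a constant times
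\[
    \delta \left( 1 \wedge \frac{\ell + 1/T}\sigma \right) + e^{-n^{1/3}} \log n
    \lesssim \delta \left( 1 \wedge \frac\ell\sigma \right) + \frac1n.
\]
The remaining range is covered by \eqref{eq:high}, and \eqref{eq:interval} follows.

\medskip

\noindent\textbf{Step 6: final bound.}\quad
If $x \leq d$, then $y = 0$ and $h$ is the indicator of $(v_0, \infty)$. Lemma \ref{lem:gaussian} gives $\int h \, \rmd\mu_0 \gtrsim 1$, so the claim follows from \eqref{eq:ratio} and \eqref{eq:interval}.

Let $x > d$, so that $v_0 = \sigma^2/2$. The function $b$ is continuous and increasing. Hence, there is a positive random variable $\ell$ with $\p(\ell \geq z) = b(v_0) / b(v_0 + z)$ for all $z \geq 0$, and then $h(v) = \p(v_0 < v \leq v_0 + \ell)$. Put $\Theta = \E [1 \wedge (\ell / \sigma)]$. Averaging \eqref{eq:interval} and the lower bound of Lemma \ref{lem:gaussian} over $\ell$, we get
\begin{equation}
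    \label{eq:theta}
    \left| \int h \, \rmd\mu - \int h \, \rmd\mu_0 \right| \lesssim \delta \Theta + \frac dn
    \quad \text{and} \quad
    \int h \, \rmd\mu_0 \gtrsim \Theta.
\end{equation}
It remains to bound $\Theta$ from below. The series in \eqref{eq:b} shows that $b'/b \leq y/d$. The expectation in \eqref{eq:b} shows that $b'(v)/b(v) \leq \sqrt{y/(2v)} \leq 1$ for $v \geq v_0$. Thus $b'/b \leq 2y/\sigma^2$ on $[v_0, \infty)$, and
\[
    \p(\ell \geq \sigma^2 / \kappa) \geq e^{-2y/\kappa} \geq e^{-2}.
\]
Since $\sigma \leq \kappa$, this gives $\Theta \geq e^{-2} \sigma / \kappa$. Combining \eqref{eq:ratio}, \eqref{eq:theta}, and \eqref{eq:relations}, we obtain
\[
    \left| \frac{\mathcal R(x)}{\Lambda(y)} - 1 \right| \lesssim \delta + \frac dn \cdot \frac\kappa\sigma \lesssim \delta.
\]
\myendproof

\subsection{Proof of Corollary \ref{co:main}}

For $d \geq d_0$, the claim follows from Theorem \ref{th:main}, because $\delta \leq \Delta$. Let $5 \leq d < d_0$. The bound $\|\bX\| \leq \sum_j |X_j|$ and H\"older's inequality give $\E e^{\|\bX\| / (K d_0)} \leq 2$. Hence, \eqref{eq:fls} holds with constants depending only on $K$. Moreover, $(1 + x^3)/n \lesssim \Delta$ for such $d$. If $\Delta$ is small enough, then $x$ lies in the range of \eqref{eq:fls}, and the claim follows.
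\myendproof

\subsection{Proof of Proposition \ref{prop:lower}}

The vector $\bX$ is centered and isotropic. For a unit vector $\bu$, the variable $|\bu^\top \bX|$ is stochastically dominated by $1 + \sqrt 2 |Z_1|$, and $\E e^{(1 + \sqrt 2 |Z_1|)/4} < 2$. Thus we can take $K = 4$.

For $\bu = (u_1, \bu')$, we have $\E e^{\bu^\top \bX} = e^{\|\bu'\|^2/2} \cosh(u_1 + \|\bu'\|^2/2)$. Put
\[
    \alpha = \sqrt y \, \theta_1
    \quad \text{and} \quad
    \beta = \frac{y (1 - \theta_1^2)}{2 \sqrt n}.
\]
Using $\log \cosh z \geq z^2/2 - z^4/12$, we obtain
\[
    R(\sqrt y \btheta) = n \log \cosh\left( \frac{\alpha + \beta}{\sqrt n} \right) - \frac{\alpha^2}2
    \geq \alpha \beta + B,
    \quad \text{where} \quad
    B = \frac{\beta^2}2 - \frac{2 (\alpha^4 + \beta^4)}{3n}.
\]
If $\Delta$ is small, then $e^B \geq 1/2$. Averaging over the sign of $\theta_1$ yields
\[
    \Lambda(y) \geq \E\, e^B \cosh(\alpha\beta) \geq 1 + \E B + \frac14 \E \alpha^2 \beta^2.
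\]
Since $\E \theta_1^2 = 1/d$, $\E \theta_1^4 \leq 3/d^2$, and $d \geq 160$, we have
\[
    \E B \geq \frac{y^2}{16 n} - \frac{2 y^2}{d^2 n} - \frac{y^4}{24 n^3} \geq \frac{y^2}{32 n}
    \quad \text{and} \quad
    \E \alpha^2 \beta^2 \geq \frac{y^3}{4n} \left( \frac1d - \frac6{d^2} \right) \geq \frac{y^3}{8dn}.
\]
Hence, $\Lambda(y) - 1 \geq \Delta / 64$ for $y \geq \sqrt d$. Theorem \ref{th:main} now gives $\mathcal R(d + y) - 1 \geq \Delta/64 - C\delta$. For $y \geq A \sqrt d$, we have $\delta / \Delta \leq (\sqrt d + \sqrt y)/y \leq A^{-1} + A^{-1/2}$, and it remains to take $A$ large.
\myendproof

\subsection{Proof of Corollary \ref{co:zone}}

Write $\Delta(y)$ for the quantity in \eqref{eq:parameters}, which is continuous and increasing in $y$. The stated conditions are equivalent to $\Delta(y_n) \to 0$, so their sufficiency follows from Corollary \ref{co:main}.

For necessity, take the distribution of Proposition \ref{prop:lower}. Suppose that, along a subsequence, $\Delta(y_n) \geq \Delta_0 > 0$ and $d/n \to a \in [0, \infty]$. We may assume that $\Delta_0$ does not exceed the constant $c$ of that proposition.

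If $a = 0$, then $\Delta(A \sqrt d) \to 0$. For large $n$, there is $y \in [A \sqrt d, y_n]$ with $\Delta(y) = \Delta_0$, and then $\mathcal R(d + y) \geq 1 + c \Delta_0$.

If $a > 0$, note that $\|\bS\|^2$ is distributed as $S_1^2 + (1 + S_1/\sqrt n) \|\bZ'\|^2$, where the normalized Rademacher sum $S_1$ is independent of $\bZ'$. In this representation,
\[
    \frac{\|\bS\|^2 - d}{\sqrt{2d}} = \frac{\|\bZ'\|^2 - d}{\sqrt{2d}} + \sqrt{\frac d{2n}}\, S_1 + o_{\p}(1).
\]
Therefore, $\mathcal R(d - \sqrt{2d}) \to \Phi\big((1 + a/2)^{-1/2}\big) / \Phi(1) < 1$, where $\Phi$ is the standard normal distribution function. In both cases, the convergence fails.
\myendproof

\appendix

\section{Proof of Lemma \ref{lem:cgf}}
\label{sec:lem_cgf}

Let $\bu \in \C^d$ with $\|\bu\| \leq 1/(2K)$. Separating the real and imaginary parts of $\bu$ and using the Cauchy--Schwarz inequality, we get $\E e^{|\bu^\top \bX|} \leq 2$. By convexity, $|\E e^{\bu^\top \bX} - 1| \leq 1/2$ for $\|\bu\| \leq 1/(4K)$. Hence,
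\[
    \varphi(\bu) = \log \E e^{\bu^\top \bX} - \bu^\top \bu / 2
\]
is analytic and bounded by $2$ on this ball. It vanishes to third order at the origin, and its even part vanishes to fourth order. The Schwarz lemma on complex lines bounds $\varphi$ by $C\|\bu\|^3$ and its even part by $C\|\bu\|^4$. Cauchy's estimates then give
\[
    \|\nabla \varphi(\bu)\| \lesssim \|\bu\|^2
    \quad \text{and} \quad
    \|\nabla^2 \varphi(\bu)\| \lesssim \|\bu\|
    \quad \text{for $\|\bu\| \leq 1/(8K)$}.
\]
Since $R(\bzeta) = n \varphi(\bzeta / \sqrt n)$, part (i) follows.

Under $\p_\ba$, the vectors $\bX_i$ are independent, with mean $\bu + \nabla\varphi(\bu)$ and covariance $I_d + \nabla^2 \varphi(\bu)$, where $\bu = \ba / \sqrt n$. Since $\E e^{\bu^\top \bX} \geq 1$, we also have
\[
    \E_\ba (\bv^\top \bX_1)^4 \leq \big( \E (\bv^\top \bX)^8 \; \E e^{2 \bu^\top \bX} \big)^{1/2} \lesssim \|\bv\|^4.
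\]
This proves (ii) for small $c_1$.

For (iii), decrease $c_1$ so that $|R(\bzeta)| \leq \|\bzeta\|^2/20$ for $\|\bzeta\| \leq r$. The unit sphere has a $0.1$-net with at most $21^d$ points. If $\|\bS\| > v$, then $\bu^\top \bS > 0.9 v$ for some point $\bu$ of the net. The Chernoff bound with parameter $0.9 (v \wedge r)$ shows that each of these events has probability at most
\[
    \exp\big\{ -0.81\, v (v \wedge r) + 0.55 \cdot 0.81 (v \wedge r)^2 \big\} \leq e^{-v (v \wedge r)/3}.
\]
\myendproof

\section{Proof of Lemma \ref{lem:gaussian}}
\label{sec:lem_gaussian}

For $|t| \leq 1$, we have $g(t) \leq e^{-\sigma^2 t^2 / 16}$. For $|t| > 1$, we have
\[
    g(t) \leq e^{-y/4}\, 2^{2 - d/8} (1 + t^2)^{-2} \leq 4 e^{-\sigma^2/16} (1 + t^2)^{-2}.
\]
These bounds give the first claim. Next, for $|t| \leq 1/2$,
\[
    \log f_0(t) = \frac{\ii t \sigma^2}2 - \frac{(d + 2y) t^2}4 + \mathcal O\big( \sigma^2 |t|^3 \big).
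\]
Let $f_*$ be the characteristic function of the normal law with mean $\sigma^2/2$ and variance $(d + 2y)/2 \in [\sigma^2/2, \sigma^2]$. The expansion and the bound $|f_0| \leq g$ show that $\sigma \int |f_0 - f_*| \to 0$ as $d \to \infty$, uniformly in $y$. By Fourier inversion, the two densities differ by $o(1/\sigma)$ uniformly, which proves the second claim.
\myendproof

\section{Proof of Lemma \ref{lem:truncation}}
\label{sec:lem_truncation}

By \eqref{eq:linearization}, Lemma \ref{lem:cgf}(i), and Fubini's theorem on $\{\|\bgamma\| \leq \rho\}$, the difference to be bounded equals $\E J(\bS)$, where
\[
    J(\bs) = e^{y/2} f_0(t)\, \E_{\bgamma} \left[ e^{\bzeta^\top \bs - \bzeta^\top \bzeta/2} \1(\|\bgamma\| > \rho) \right].
\]
We estimate $J$ separately for small and large $\bs$.

\medskip

\noindent\textbf{The case $\|\bs\| \leq r$.}\quad
Put $D = 1 + t^2$ and $\bb = p_t \btheta$. Then $\Re(1 + q_t^2) = 1/D$, $\|\bb\| = \sqrt{y/D}$, and
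\[
    D (\Re q_t)^2 = \frac{D (|q_t|^2 + \Re q_t^2)}2 = \frac{|t|}{2 (\sqrt D + |t|)} \leq \frac14.
\]
Hence, the real vector $\bv = \sqrt D \, \Re\big( q_t (\bs - \bb) \big)$ satisfies $\|\bv\| \leq \|\bs\|/2 + \sqrt y$. Taking absolute values inside the expectation and rescaling $\bgamma$ by $\sqrt D$, we obtain
\begin{align*}
    |J(\bs)|
    &\leq e^{y + \sqrt y \|\bs\|} D^{d/2}\, \E \left[ e^{\bgamma^\top \bv} \1\big( D \|\bgamma\|^2 > \rho^2 \big) \right]
    \leq e^{y + \sqrt y \|\bs\|} D^{d/2} e^{-\rho^2/(8D)} \, \E e^{\bgamma^\top \bv + \|\bgamma\|^2/8}
    \\
    &= \left( \frac{4D}3 \right)^{d/2} \exp\left\{ y + \sqrt y \|\bs\| + \frac{2 \|\bv\|^2}3 - \frac{\rho^2}{8D} \right\}
    \leq (2D)^d \exp\left\{ \frac{\|\bs\|^2}4 + 10 y - \frac{\rho^2}{8D} \right\}.
\end{align*}
Lemma \ref{lem:cgf}(iii) gives $\E e^{\|\bS\|^2/4} \1(\|\bS\| \leq r) \leq 4 \cdot 21^d$. For $|t| \leq T_0$, we have $D \leq 2 M^{1/10}$, so $\rho^2/(8D) \geq \eta d M^{2/5}/16$. Recalling that $y \leq d M^{1/3}$, we get, for large $M$,
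\[
    \E |J(\bS)| \1(\|\bS\| \leq r)
    \leq 4 \exp\left\{ d \log(84 M^{1/10}) + 10 d M^{1/3} - \frac{\eta d M^{2/5}}{16} \right\}
    \leq 4 e^{-d M^{1/3}} \leq 4 e^{-n^{1/3}}.
\]
In the same way, $\p(\|\bgamma\| > \rho) \leq (4/3)^{d/2} e^{-\rho^2/8} \leq e^{-n^{1/3}}$.

\medskip

\noindent\textbf{The case $\|\bs\| > r$.}\quad
Here we use \eqref{eq:linearization} to write $J(\bs)$ as the full expectation minus the truncated one. On $\{\|\bgamma\| \leq \rho\}$, we have $\|\bzeta\| \leq 2\rho$. In view of \eqref{eq:radii},
\[
    |J(\bs)| \leq e^{\sqrt y \|\bs\|} + e^{y/2 + 2\rho \|\bs\| + 2\rho^2} \leq 2 e^{3 \rho \|\bs\|} \leq 2 e^{r \|\bs\|/6}.
\]
Lemma \ref{lem:cgf}(iii) then gives $\E |J(\bS)| \1(\|\bS\| > r) \leq 4 \cdot 21^d e^{-r^2/6}$. Since $r^2 = c_1^2 n$ and $d/n$ is small, this is $\mathcal O(e^{-n^{1/3}})$.
\myendproof

\section{Proof of Lemma \ref{lem:average}}
\label{sec:lem_average}

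We first condition on $\|\bgamma\| = v \leq \rho$. Then $\bgamma = v \btheta'$, where $\btheta'$ is an independent copy of $\btheta$. Put $N_v = |p| + |q| v$ and $W = R_{\rm o}(p \btheta + q v \btheta')$. As $R_{\rm o}$ is odd, $\E W = 0$. By Lemma \ref{lem:cgf}(i), $W$ is $L$-Lipschitz in each of $\btheta$ and $\btheta'$, with $L \lesssim N_v^3 / \sqrt n$.

A real $L$-Lipschitz function $F$ on the sphere satisfies $\E e^{\lambda (F - \E F)} \leq e^{\lambda^2 L^2 / (2(d-1))}$ for all real $\lambda$. This is the standard consequence of the logarithmic Sobolev inequality on the sphere (see \citealp[Chapter 5]{bgl14}). Applying it in $\btheta$ and then in $\btheta'$, we find that
\[
    \E \cosh |W| \leq \frac{\E \cosh(2 \Re W) + \E \cosh(2 \Im W)}2 \leq e^{4 L^2 / (d - 1)}.
\]
Simultaneous reflection of $\btheta$ and $\btheta'$ allows us to replace $e^R$ by $e^{R_{\rm e}} \cosh R_{\rm o}$ under the expectation. Comparing power series gives $|e^{R_{\rm e}} \cosh R_{\rm o} - 1| \leq e^{|R_{\rm e}|} \cosh |R_{\rm o}| - 1$, and $|R_{\rm e}| \lesssim N_v^4/n$. Thus there is $C_0 = C_0(K) \geq 1$, not depending on $\eta$, such that
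\begin{equation}
    \label{eq:conditional}
    \left| \E e^{R(p \btheta + q v \btheta')} - 1 \right| \leq e^{C_0 \cE(N_v)} - 1 \leq C_0 \cE(N_v) e^{C_0 \cE(N_v)}.
\end{equation}
The choice $p = \sqrt y$, $q = 0$ proves the claim on $\Lambda(y)$.

It remains to integrate over $v$. If $v \leq 2 \sqrt d$, then $\cE(N_v) \leq 64 \cE(N)$, and \eqref{eq:conditional} is already of the required form. If $2 \sqrt d < v \leq \rho$, then $\cE(N_v) \leq (v^2/d)^3 \cE(N)$ and also
\[
    \cE(N_v) \leq 64 \cE(|p|) + 64 \cE(v)
    \leq 64 \cE(N) + 64 v^2 \left( \frac{\rho^2}n + \frac{\rho^4}{dn} \right)
    \leq 64 \cE(N) + 128 \eta v^2.
\]
Take $\eta = 1/(2048 C_0)$. Then this range contributes at most $C_0 \cE(N) e^{64 C_0 \cE(N)}$ times
\[
    \E \left[ \frac{\|\bgamma\|^6}{d^3} e^{\|\bgamma\|^2/16} \1(\|\bgamma\|^2 > 4d) \right]
    \lesssim e^{-d/2}\, \E e^{\|\bgamma\|^2/4} = (2/e)^{d/2} \leq 1.
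\]
\myendproof

\section{Proof of Lemma \ref{lem:high}}
\label{sec:lem_high}

We follow the scheme of \citet{bg97, bg99}. All probabilities refer to $\p_\ba$, extended by independent auxiliary variables. Fix $k = 160$. For a $k \times k$ matrix $A$ and an integer $m \geq 1$, let
\[
    \phi_A(\tau) = \E e^{\ii \tau \bP^\top A \bP'},
\]
where the $2k$ coordinates of $\bP, \bP' \in \Z^k$ are independent sums of $2m$ Rademacher variables. Integrating over $\bP$ produces even powers of cosines, so $0 \leq \phi_A \leq 1$.

\medskip

\noindent\textbf{Step 1: well-conditioned blocks.}\quad
Write $\bX_i = {\bf M}_i + \eps_i \bD_i$. Here ${\bf M}_i$ and $\bD_i$ are the half-sum and the half-difference of two independent copies of $\bX_i$, and the $\eps_i$ are independent Rademacher variables. Let $N = \lfloor n/(2k) \rfloor$ and choose disjoint index sets $I_1, \dots, I_N, J_1, \dots, J_N$ of size $k$. Define
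\[
    A^{ij} = \big( \bD_\alpha^\top \bD_\beta / \sqrt d \big)_{\alpha \in I_i,\, \beta \in J_j}.
\]
The vector $\bD_1$ is centered, and its covariance has eigenvalues $\lambda_1, \dots, \lambda_d \geq 1/4$. We apply the Cauchy--Binet formula in an eigenbasis. Distinct $k \times k$ minors of the matrix with rows $\bD_\alpha^\top$, $\alpha \in I_i$, are uncorrelated, and the minor with column set $\mathcal S$ has second moment $k! \prod_{l \in \mathcal S} \lambda_l$. Therefore,
\[
    \E (\det A^{ij})^2 = \frac{(k!)^2}{d^k} \sum_{|\mathcal S| = k} \prod_{l \in \mathcal S} \lambda_l^2 \geq \frac{(k!)^2}{(16 k)^k}.
\]
By Lemma \ref{lem:cgf}(ii), $\E (\bD_1^\top \bD_2)^4 \lesssim \E \|\bD_2\|^4 \lesssim d^2$, so the entries of $A^{ij}$ have bounded fourth moments. Each term in the expansion of the determinant is a product of independent entries, whence $\E (\det A^{ij})^4 \lesssim 1$.

The Paley--Zygmund and Markov inequalities now provide $\pi_0 = \pi_0(K) > 0$ such that, with probability at least $\pi_0$, we have $|\det A^{ij}| \gtrsim 1$ and $\|A^{ij}\| \lesssim 1$. Hence, for some $C_1 = C_1(K)$, the matrix $A^{ij}$ is \emph{good} with probability at least $\pi_0$, in the sense that it and its inverse have norms at most $C_1$.

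By the bounded differences inequality, at least $\pi_0 N^2/2$ of the matrices $A^{ij}$ are good, except on an event of probability $e^{-\pi_0^2 N/4}$. Put $m = \lfloor \pi_0 N/4 \rfloor \asymp n$. Outside that event, we can select $m$ indices $i$ and, for each of them, $m$ indices $j$ such that $A^{ij}$ is good.

\medskip

\noindent\textbf{Step 2: symmetrization.}\quad
Condition on all ${\bf M}_i$, $\bD_i$, and on the signs with indices outside the chosen sets. Let $\bU$ and $\bW$ be the sums of $\eps_\alpha \bD_\alpha$ over $\bigcup_i I_i$ and $\bigcup_j J_j$, respectively. Then $\|\bS\|^2/2$ equals $\bU^\top \bW / n$ plus a function of $\bU$ plus a function of $\bW$. Two applications of the Cauchy--Schwarz inequality, with independent copies $\bU'$ and $\bW'$, give
\begin{equation}
    \label{eq:weyl}
    \left| \E_\eps e^{\ii t \|\bS\|^2/2} \right|^4
    \leq \E_\eps e^{\ii t (\bU - \bU')^\top (\bW - \bW') / n}
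    = \E_{\bomega, \bomega'} \exp\Big\{ \ii \tau \sum_{i, j} \bomega_i^\top A^{ij} \bomega_j' \Big\}.
\end{equation}
Here $\tau = t \sqrt d / n$, and the coordinates of $\bomega_i, \bomega_j' \in \Z^k$ are independent differences of two Rademacher variables.

Integration over the $\bomega_i$ produces $\prod_i \psi_i$, where each $\psi_i$ is a product of squared cosines. We keep the $m$ selected factors and use H\"older's inequality to get $\E \prod_i \psi_i \leq \prod_{\text{selected } i} (\E \psi_i^m)^{1/m}$. Next,
\[
    \E \psi_i^m = \E \exp\Big\{ \ii \tau \sum_j \bP^\top A^{ij} \bomega_j' \Big\}.
\]
The same argument, now applied to the $\bomega_j'$, bounds this by $\prod_{\text{selected } j} \phi_{A^{ij}}(\tau)^{1/m}$. Thus the right-hand side of \eqref{eq:weyl} is at most the geometric mean of $\phi_{A^{ij}}(\tau)$ over the $m^2$ selected pairs.

We take fourth roots and bound the geometric mean by the arithmetic one. The selection does not depend on $t$. Hence, with $\tau_0 = M^{1/20}/n$,
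\begin{equation}
    \label{eq:reduction}
    \int_{T_0}^T \left| \E_\ba e^{\ii t \|\bS\|^2/2} \right| \frac{\rmd t}t
    \leq e^{-\pi_0^2 N/4} \log n + \sup_{A \text{ good}} \int_{\tau_0}^1 \phi_A(\tau)^{1/4} \frac{\rmd\tau}\tau.
\end{equation}

\medskip

\noindent\textbf{Step 3: a bilinear bound.}\quad
Let $A$ be good. Let the coordinates of $\bP_0, \bP_0' \in \Z^k$ be independent, each being a sum of between $m/2$ and $2m$ Rademacher variables. We claim that, for all $\bv, \bv' \in \R^k$ and $\tau \neq 0$,
\begin{equation}
    \label{eq:bilinear}
    \left| \E \exp\big\{ \ii ( \tau \bP_0^\top A \bP_0' + \bv^\top \bP_0 + \bv'^\top \bP_0' ) \big\} \right|
    \lesssim \left( |\tau| + \frac1{m |\tau|} \right)^k.
\end{equation}
We integrate over $\bP_0$ and use $|\cos z| \leq \exp\{-\operatorname{dist}(z, \pi\Z)^2/2\}$, together with the binomial estimate $\p(\bP_0' = \bj) \lesssim m^{-k/2} e^{-c \|\bj\|^2/m}$. This bounds the left-hand side by a constant times
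\[
    m^{-k/2} \sum_{\bj, \bl \in \Z^k} \exp\left\{ -\frac{c \|\bj\|^2}m - \frac{m z_{\bj \bl}^2}4 \right\},
    \quad \text{where} \quad
    z_{\bj \bl} = \|\tau A \bj + \bv - \pi \bl\|.
\]
Since $A$ is good, we have
\[
    \frac{\|\pi \bl - \bv\|^2}{1 + m \tau^2} \lesssim \frac{\|\bj\|^2}m + m z_{\bj \bl}^2
    \quad \text{and} \quad
    m \tau^2 \big\| \bj - (\tau A)^{-1} (\pi \bl - \bv) \big\|^2 \lesssim m z_{\bj \bl}^2.
\]
Summing the resulting Gaussian weights first over $\bj$ and then over $\bl$, we obtain the bound
\[
    C m^{-k/2} \left( 1 + \frac1{\sqrt m |\tau|} \right)^k \big( 1 + \sqrt m |\tau| \big)^k.
\]
This implies \eqref{eq:bilinear}, because $2/\sqrt m \leq |\tau| + 1/(m|\tau|)$.

\medskip

\noindent\textbf{Step 4: the multiplicative inequality.}\quad
As $\phi_A$ is real, for an independent copy $(\widetilde\bP, \widetilde\bP')$ of $(\bP, \bP')$, we have
\[
    \phi_A(\tau) \phi_A(\tau') = \E \exp\big\{ \ii ( \tau \bP^\top A \bP' - \tau' \widetilde\bP^\top A \widetilde\bP' ) \big\}.
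\]
Compare the signs forming $\bP$ and $\widetilde\bP$ position by position. Then $\bP = \bP_0 + \bQ$ and $\widetilde\bP = \bP_0 - \bQ$, where $\bP_0$ collects the positions at which the signs agree. Decompose $\bP'$ and $\widetilde\bP'$ in the same way, and condition on the sets of agreeing positions and on $\bQ, \bQ'$. The phase becomes $(\tau - \tau') \bP_0^\top A \bP_0'$ plus affine functions of $\bP_0$ and $\bP_0'$.

Each coordinate has at least $m/2$ agreeing positions, except on an event of probability $2k e^{-m/4} \lesssim m^{-k/2}$. Therefore, \eqref{eq:bilinear} yields
\begin{equation}
    \label{eq:multiplicative}
    \phi_A(\tau) \phi_A(\tau') \lesssim \left( |\tau - \tau'| + \frac1{m |\tau - \tau'|} \right)^k,
    \quad \tau \neq \tau'.
\end{equation}

\medskip

\noindent\textbf{Step 5: integration over level sets.}\quad
For $\lambda \in (0, 1)$, let $\Omega_\lambda = \{\tau \in [0, 1] : \phi_A(\tau)^{1/4} \geq \lambda\}$. This set contains $0$. By \eqref{eq:multiplicative}, there is $\nu = c \lambda^{8/k} \leq 1/2$ such that any two points of $\Omega_\lambda$ are at distance either at least $\nu$ or at most $1/(m\nu)$.

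It follows that $\Omega_\lambda \cap [j\nu, (j+1)\nu)$ has measure at most $1/(m\nu)$ for every $j$. Thus
\[
    \int_{\Omega_\lambda \cap [\nu, 1]} \frac{\rmd\tau}\tau
    \leq \sum_{1 \leq j \leq 1/\nu} \frac1{m \nu^2 j}
    \leq \frac1{m \nu^3}
    \lesssim \frac{\lambda^{-24/k}}m,
\]
which is integrable in $\lambda$. A point $\tau \in \Omega_\lambda \cap (0, \nu)$ satisfies $\tau \leq 1/(m\nu)$, that is, $\lambda \lesssim (m\tau)^{-k/8}$. Integrating over $\lambda$ and recalling that $k = 160$ and $m\tau_0 \asymp M^{1/20}$, we conclude that
\[
    \int_{\tau_0}^1 \phi_A(\tau)^{1/4} \frac{\rmd\tau}\tau
    \lesssim \frac1m + \int_{\tau_0}^\infty (m\tau)^{-20} \frac{\rmd\tau}\tau
    \lesssim \frac1n + \frac1M
    \lesssim \frac dn.
\]
Together with \eqref{eq:reduction}, this proves the lemma.
\myendproof

\end{document}
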